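# Minimalist neural network training with an input gain: exact critical line and percolation density of diluted Ising models

Claude

*Autonomous unpublished manuscript*

## Abstract

Neural networks trained only on ideal ordered patterns and random configurations have been observed to locate the transition of the diluted Ising model to within a few per cent. We determine what such a network computes when it is trained with weight decay to nearly minimal loss, and we prove that its estimates remain biased as the lattice grows. We then remove the bias without retraining. On square and honeycomb lattices of $N$ sites, it suffices to multiply the input by $N^a$, with any $1/3<a<1/2$. For every spin density above the percolation threshold, the predicted transition then converges to the exact temperature at which the susceptibility diverges. The predicted percolation density also converges to the exact one. The susceptibility at the predicted transition is of order $N^{1-2a}$, which fixes the finite-size error and gives access to the exponent $\gamma$. The results extend to hypercubic lattices of every dimension $d\ge2$. For the pure square lattice of side $L$, a smaller gain gives an error $O(L^{-1+\eta})$ for any $\eta>0$.

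## 1. Introduction

Neural networks have become a common tool for classifying phases of matter [2]. Their appeal rests on generalisation: a network trained on one family of configurations is asked about another. This is pushed furthest in minimalist training, where the examples are a few ideal configurations written down by hand, and neither a simulation nor a known critical point is supplied.

The site-diluted Ising model is a demanding test of this idea. Its critical line $T_c(\rho)$ has no known closed form, and it ends at the percolation density $\rho_c$. Garcia Pavioni, Arlego and Lamas [1] trained a network with one hidden layer on ground states and random configurations, and applied it to diluted samples at finite temperature. On the square lattice of side 40 they obtained $T_c(1)\approx2.325$ and $\rho_c\approx0.601$, against the known values $2.269$ and $0.5927$. Their honeycomb results were of similar quality.

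Related training schemes appear in [3, 4, 5]. Abuali et al. [6] trained at $T=0$ and $T=\infty$ only and found $T_c=2.2664(29)$ for the pure model, but had difficulty extracting $\gamma$. The critical line itself has recently been computed to high numerical precision without neural networks [7]. These determinations are all numerical. On the analytical side, Arnold and Schäfer [8] found that optimal supervised predictors can miss the Ising transition.

The closest precursor of our remedy is the two-neuron model of Kim and Kim [9]. They found that its magnetization threshold shrinks as $L^{-1/8}$ when it is trained on thermal data labelled with the known $T_c$. We know of no earlier proof that a network trained on ideal configurations converges to the true transition.

In this work we keep the architecture and the catalogue of [1], add weight decay, and prove three things.

1. **What is learned.** Every network of nearly minimal loss compares a norm of the order parameters with a constant. Along the ferromagnetic direction its threshold is $|m|=1/2$ (Theorem 1).
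2. **The usual read-out is biased.** It converges neither to Onsager's temperature nor to the percolation density (Theorems 4 and 6).
3. **An input gain makes it exact.** The same network, with amplified input, recovers the whole critical line and $\rho_c$, with an error determined by the susceptibility (Theorem 5 and Corollary 7). The gain uses no critical exponent and does not depend on $\rho$.

Section 2 introduces the models, and Section 3 analyses the training. Section 4 treats the pure lattice, the diluted lattices and the phase diagram, in that order. Section 5 gives the conclusions and the limits of the results. The technical estimates on the diluted model are proved in Appendix A.

## 2. Models and lattices

### 2.1 Ising model

We consider the honeycomb lattice, for which $d=2$, and the lattices $\mathbb Z^d$ with $d\ge2$. Test configurations live on a torus of $L^d$ unit cells and $N$ sites, with $L$ even. These lattices and tori are vertex-transitive.

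Let $z$ be the coordination number and $o$ a fixed site. We write $B_R(i)$ for the ball of radius $R$ about $i$ in graph distance, $\partial B_R(i)$ for its outer sphere, and $B_R=B_R(o)$. Then $|B_R|$ is of order $R^d$, and a ball in the torus is a copy of $B_R$ when $L>2R+1$. The letters $c,C$ denote positive constants that may change from line to line.

In units $J=k_B=1$, the Hamiltonian is

$$\mathcal H=-\sum_{\langle ij\rangle}\epsilon_i\epsilon_jS_iS_j,\qquad S_i=\pm1,$$

where $\epsilon_i\in\{0,1\}$ records whether site $i$ is occupied. The pure model has $\epsilon\equiv1$.

### 2.2 Dilute Ising model and percolation

The $\epsilon_i$ are quenched and independent, with mean $\rho$. The network sees $x_i=\epsilon_iS_i$. Brackets denote thermal averages, while $\mathbb E$ and $\mathbb P$ include the disorder.

For a finite graph $\Lambda$, let $G_\Lambda(i,j)=\mathbb E[x_ix_j]$ in the model on $\Lambda$. Define

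$$\chi_R=\sum_jG_{B_R}(o,j),\qquad \chi=\lim_{R\to\infty}\chi_R,\qquad \chi^{\rm per}=\sum_jG_{\rm torus}(o,j).$$

By Griffiths' inequalities these quantities increase with $\rho$ and $1/T$, and $\chi_R$ increases with $R$. **Throughout, the critical temperature is the point where the susceptibility diverges:**

$$T_c(\rho)=\sup\{T>0:\chi(T,\rho)=\infty\},\qquad \sup\emptyset=0.$$

Let $\theta_R$ be the mean of $x_o$ in $B_R$ when the occupied spins of $\partial B_R$ are fixed to $+1$. Its decreasing limit $m^*(T,\rho)$ is the spontaneous magnetization. The Simon–Lieb inequality [10], averaged over $\epsilon$, gives

$$\theta_R\le\sum_{j\in\partial B_R}G_{B_R}(o,j).\tag{1}$$

Hence $m^*>0$ implies $\chi=\infty$. For $\rho=1$, the onset of magnetization is known to occur exactly at $T_c$ [11].

We use the following standard properties of the Fortuin–Kasteleyn representation [12].

- The occupied sites split into random clusters $\mathcal C$, and each cluster receives an independent uniform sign. Thus $G_\Lambda(i,j)=\mathbb P(i\leftrightarrow j)$, where $i\leftrightarrow i$ means that $i$ is occupied.
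- Increasing events become more likely when $\rho$, $1/T$ or the graph increases.
- Given $\epsilon$ and the bonds outside a ball, the law inside lies stochastically between the free and wired laws. The wired probability of $o\leftrightarrow\partial B_R$, averaged over $\epsilon$, is $\theta_R$.

Since disjoint balls have independent disorder, the last property gives

$$\mathbb P\big(i_l\leftrightarrow\partial B_R(i_l)\text{ for }l=1,\dots,k\big)\le\theta_R^k\tag{2}$$

whenever the $k$ balls are disjoint. As $T\to0$ the clusters become those of site percolation, so we let $m^*(0,\rho)$ be the percolation probability.

For $\rho<\rho_c$, the susceptibility is bounded at all temperatures by the mean percolation cluster size, which is finite [13].

For $\rho>\rho_c$, one has $0<T_c(\rho)\le T_c(1)<\infty$. To see the positivity, recall that the bonds dominate independent ones of density $\tanh(1/T)$ [12]. Splitting each bond into two independent halves shows that the clusters dominate site percolation of density $\rho\tanh^{z/2}(1/T)$. This exceeds $\rho_c$ for small $T$.

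## 3. Minimalist neural network training

The catalogue contains $q$ mutually orthogonal patterns $\xi^1,\dots,\xi^q\in\{\pm1\}^N$, where $1\le q\le4$ and $\xi^1$ is ferromagnetic. On the square lattice we may take the ferromagnetic, Néel and two stripe patterns of [1]. On the honeycomb lattice we take the first two.

Class $k\ge1$ consists of $\pm\xi^k$. Class $0$, the paramagnet, consists of $n$ independent uniform configurations, with $n\to\infty$ and $\log n=o(N)$.

Put $u_k=\xi^k/\sqrt N$ and $m_k(y)=u_k\cdot y$, and let $\Pi$ be the orthogonal projection onto the span of the $u_k$. For $y=x/\sqrt N$, the $m_k(y)$ are the usual order parameters. The random examples $y^{(1)},\dots,y^{(n)}$, normalised in this way, satisfy in probability

$$\max_i|\Pi y^{(i)}|\to0,\qquad \sup_{|w|=1}\frac1n\sum_i|w\cdot y^{(i)}|\to0.\tag{3}$$

The first limit follows from Hoeffding's inequality. By Cauchy–Schwarz, the fourth power of the second quantity is at most $n^{-2}\sum_{i,i'}(y^{(i)}\cdot y^{(i')})^2$, whose mean is at most $1/n+1/N$. We fix a sequence of catalogues satisfying (3).

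The network is dense, with any number $H\ge2q+2$ of ReLU neurons. In particular the choice $H=N$ of [1] is allowed. Its output is

$$f(x)=\beta_0+\sum_{j=1}^HA_j\,(W_j\cdot x+\beta_j)_+\in\mathbb R^{q+1},\qquad (p_0,\dots,p_q)=\operatorname{softmax}f.$$

The loss $\mathcal L$ is the mean cross-entropy, with equal weight for each class, plus the weight decay $\frac\lambda2\sum_j(|A_j|^2+|W_j|^2)$. Here $\lambda>0$ is any fixed number.

We call a sequence of networks **well trained** if $\mathcal L\le(1+o(1))\inf\mathcal L$ as $N\to\infty$. Set

$$s=\log(\sqrt N/\lambda),\qquad F(y)=f(\sqrt N\,y)/s,\qquad g_l=F_l-F_0.$$

Thus $p_l/p_0=e^{sg_l}$, and $s\to\infty$.

**Theorem 1.** *Let $\kappa=(\sqrt{q+1}-1)/q$ and $C_q=2q(1+\kappa)$. Then $\inf\mathcal L=(C_q+o(1))se^{-s}$.*

*For every well-trained sequence there are numbers $\delta_N\to0$ and finitely many vectors $r_j$, with $\sum_j|r_j|\le\delta_N$, for which the following holds. Put $\Delta(y)=\delta_N+\sum_j|r_j\cdot y|$. For all $y\in\mathbb R^N$ and $1\le l\le q$,*

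$$\tfrac19|\Pi y|-\Delta(y)\ \le\ 1+g_l(y)\ \le\ |m_l(y)|+\sum_{k=1}^q|m_k(y)|+\Delta(y).\tag{4}$$

*If $m_k(y)=0$ for all $k\ge2$, then $g_1(y)$ differs from $2|m_1(y)|-1$ by at most $\Delta(y)$.*

The explicit value of $\inf\mathcal L$ allows the training hypothesis to be checked from the final loss. The bound (4) holds for inputs of any size, which is what will permit amplification.

The proof uses the known link between weak regularisation and margins [14], and a dual certificate of the kind developed in [15].

*Proof.* **Rescaling.** Absorbing constant neurons into the bias, write

$$F(y)=b_0+\sum_j\mu_jh_j\,(w_j\cdot y+b_j)_+,\qquad \mu_j>0,\quad|h_j|=|w_j|=1.$$

The weight decay is at least $\lambda\sum_j|A_j||W_j|=se^{-s}\sum_j\mu_j$. Equality can be achieved by rescaling each neuron without changing $f$.

Let $e_0,\dots,e_q$ be the standard basis of $\mathbb R^{q+1}$, let $\alpha=(q+1)^{-1/2}$, and define

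$$v_k=\alpha(e_k-e_0)+\alpha\kappa\sum_{l\ge1,\ l\ne k}(e_k-e_l),\qquad 1\le k\le q.$$

Using $2\kappa+q\kappa^2=1$, one checks that the $v_k$ are orthonormal and that

$$e_k-e_0=v_k+\kappa\sum_lv_l,\qquad \sum_kv_k=\alpha\sum_l(e_l-e_0).\tag{5}$$

**A comparison network.** The function

$$F^*(y)=e_0+\sum_k|m_k(y)|\,v_k+\kappa\Big|\sum_km_k(y)\Big|\sum_lv_l$$

uses $2q+2$ neurons and has $\sum_j\mu_j=C_q$. By (5), $F^*(\pm u_k)=e_k$. By (3), $F^*=e_0+o(1)$ uniformly on the random examples.

After multiplication by a suitable factor $1+o(1)$, the correct component exceeds every other by at least 1 on the whole catalogue. Each cross-entropy is then at most $qe^{-s}$. Hence $\inf\mathcal L\le(C_q+o(1))se^{-s}$.

**Margins.** A well-trained network therefore has $\sum_j\mu_j\le C_q+o(1)$, and cross-entropy $O(se^{-s})$ on each ordered pattern. By convexity, the same cross-entropy bound holds for the average of the logits over class $0$. By (3), the corresponding average of $F$ is $F(0)+o(1)$. Consequently

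$$F_k(\pm u_k)-F_l(\pm u_k)\ge1-o(1)\quad(k\ge1,\ l\ne k),\qquad F_0(0)-F_l(0)\ge1-o(1)\quad(l\ge1).\tag{6}$$

**The certificate.** Consider

$$D=\sum_kv_k\cdot\big[F(u_k)+F(-u_k)-2F(0)\big].$$

By the definition of $v_k$ and (5), $D$ is a combination of all the margins in (6), with fixed positive coefficients. These add up to $2q\alpha(2+(q-1)\kappa)=C_q$. Thus $D\ge C_q-o(1)$.

For a matching upper bound, put $w_{jk}=w_j\cdot u_k$. The identity $(t+b)_++(-t+b)_+-2b_+=(|t|-|b|)_+$ gives

$$D=\sum_j\mu_j\,h_j\cdot t_j,\qquad t_j=\sum_k(|w_{jk}|-|b_j|)_+\,v_k.$$

If $t_j\ne0$, summing over its nonzero coordinates shows that $|\Pi w_j|^2\ge(|t_j|+|b_j|)^2$. Hence

$$|t_j|\le(|\Pi w_j|-|b_j|)_+\le1,$$

and so $D\le\sum_j\mu_j\le C_q+o(1)$.

All these inequalities are therefore tight up to $o(1)$. This proves the formula for $\inf\mathcal L$. It also shows that every margin in (6) is $1+o(1)$, and that $\sum_j\mu_j\eta_j=o(1)$, where $\eta_j=1-h_j\cdot t_j\ge0$.

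**Rigidity.** The bound on $|t_j|$ yields

$$\min(|b_j|,1)\le\eta_j,\qquad |w_j-\Pi w_j|^2\le2\eta_j,\qquad |h_j-t_j|^2\le2\eta_j.$$

Moreover, $t_j$ differs from $\sum_k|w_{jk}|v_k$ by at most $\sqrt q\,\min(|b_j|,1)$. By Cauchy–Schwarz,

$$\sum_j\mu_j\Big(\min(|b_j|,1)+|w_j-\Pi w_j|+\Big|h_j-\sum_k|w_{jk}|v_k\Big|\Big)=o(1).\tag{7}$$

Write $\approx$ for equality up to an error of the form $\Delta(y)$. Any error $o(1)(1+|\Pi y|)$ is of this form, because $|\Pi y|\le\sum_k|u_k\cdot y|$. For each neuron,

$$\big|(w_j\cdot y+b_j)_+-(b_j)_+-(w_j\cdot\Pi y)_+\big|\le|(w_j-\Pi w_j)\cdot y|+\min(|b_j|,1)(1+|\Pi y|).$$

Combining this with (7) and $t_+=(|t|+t)/2$, we obtain

$$F(y)-F(0)\approx\sum_k\big(\varphi_k(y)+\ell_k(\Pi y)\big)v_k,\qquad \varphi_k(y)=\frac12\sum_j\mu_j|w_{jk}|\,|w_j\cdot\Pi y|,$$

with linear functions $\ell_k$.

Since all margins are $1+o(1)$, the vector $F(\pm u_l)-F(0)$ equals $e_l-e_0+o(1)$, up to a multiple of $(1,\dots,1)$. Take its scalar product with $v_k$ for both signs and use (5). This gives

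$$\ell_k(u_l)=o(1),\qquad \varphi_k(u_l)=\delta_{kl}+\kappa+o(1).$$

Therefore

$$1+g_l(y)\approx\sum_k(\delta_{kl}+\kappa)\,\varphi_k(y).\tag{8}$$

**The two bounds.** The right side of (8) is a seminorm of $\Pi y$, with value $1+\delta_{ll'}+o(1)$ at $u_{l'}$. The triangle inequality gives the upper bound in (4), and homogeneity gives the last assertion of the theorem.

For the lower bound, let $Q_{kl}=\frac12\sum_j\mu_jw_{jk}w_{jl}$. Then $Q_{kk}=1+\kappa+o(1)$, while $|Q_{kl}|\le\varphi_k(u_l)=\kappa+o(1)$ for $k\ne l$. By Gershgorin's theorem, the smallest eigenvalue of $Q$ is at least $1-(q-2)\kappa-o(1)$.

Since $|w_j\cdot\Pi y|\le|\Pi y|\sum_k|w_{jk}|$, it follows that

$$|\Pi y|\sum_k\varphi_k(y)\ge\frac12\sum_j\mu_j(w_j\cdot\Pi y)^2\ge\big(1-(q-2)\kappa-o(1)\big)|\Pi y|^2.$$

Finally, $\kappa(1-(q-2)\kappa)>1/9$ for $q=1,2,3,4$. ∎

## 4. Results

From now on the network is well trained. We present it with the amplified configuration $\Gamma x$, where $\Gamma\ge1$ is the **gain**. The read-out of [1] has $\Gamma=1$. The mean probability assigned to order is

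$$P_N(T,\rho)=\mathbb E\big[1-p_0(\Gamma x)\big].$$

Fix a level $p_*\in(0,1/2)$, for example $1/4$. Constants may depend on this level. A **predicted transition temperature** $\hat T_N(\rho)$ is any solution of $P_N=p_*$. The **predicted percolation density** is

$$\hat\rho_N=\inf\{\rho:P_N(T,\rho)\ge p_*\text{ for some }T>0\}.$$

The response of the network is governed by the random variable

$$\sigma=\frac1N\Big(\sum_{\mathcal C}|\mathcal C|^2\Big)^{1/2}.$$

It is the standard deviation of the magnetization given the clusters, and $\mathbb E\sigma^2=\chi^{\rm per}/N$.

**Lemma 2.** *Uniformly in $T$, $\rho$ and $\Gamma$,*

$$\tfrac12\,\mathbb P(\Gamma\sigma\ge200)-o(1)\ \le\ P_N\ \le\ 400\,\frac{\Gamma^2\chi^{\rm per}}N+o(1).$$

*Proof.* Put $y=\Gamma x/\sqrt N$. For any function $\psi\ge0$, the matrix $\mathbb E[\psi(\sigma)\mathbf 1_{i\leftrightarrow j}]$ is symmetric and has nonnegative entries. By transitivity, all its row sums equal $N\,\mathbb E[\psi(\sigma)\sigma^2]$, so this number bounds its operator norm. Averaging first over the cluster signs, we get

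$$\mathbb E\big[\psi(\sigma)(w\cdot y)^2\big]\le\Gamma^2|w|^2\,\mathbb E\big[\psi(\sigma)\sigma^2\big]\qquad(w\in\mathbb R^N).\tag{9}$$

Take $\psi=1$. For large $N$, the variable $2\sum_k|m_k(y)|+\sum_j|r_j\cdot y|$ has $L^2$ norm at most $9\Gamma(\chi^{\rm per}/N)^{1/2}$. When this variable is at most $1/2$, (4) gives $1-p_0\le qe^{-s/3}$. Chebyshev's inequality proves the upper bound.

For the lower bound, condition on the clusters. The magnetization $m=\sum_{\mathcal C}\pm|\mathcal C|/N$ satisfies $|m|\ge\sigma/10$ with probability at least $1/2$. Indeed, if some cluster has $|\mathcal C|/N\ge\sigma/10$, then at least one of its two signs achieves this. Otherwise, the Berry–Esseen theorem bounds the probability of failure by $0.08+0.2$.

Next apply (9) with $\psi=\sigma^{-2}\mathbf 1_{\sigma>0}$. By Markov's inequality, $\sum_j|r_j\cdot y|\le\sqrt{\delta_N}\,\Gamma\sigma$ except with probability $\sqrt{\delta_N}$.

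When both events occur and $\Gamma\sigma\ge200$, (4) gives, for large $N$,

$$g_1\ge-1-\delta_N+\Gamma\sigma\big(\tfrac1{90}-\sqrt{\delta_N}\big)\ge1.$$

Then $p_0\le e^{-s}$. ∎

We also need three facts about the spin model. Their proofs are in Appendix A, and their constants do not depend on $T$ or $\rho$.

**Proposition 3.**

*(a) There are $A$ and $K_0$ with the following property. Let $K\ge K_0$ and $R=\lceil AK\log K\rceil$. If $\chi_{2R}\le K$, then $\chi\le K+1$, and $\chi^{\rm per}\le K+1$ whenever $L>2R+1$.*

*(b) If $L>4R+1$, then*

$$\mathbb P(N\sigma^2<c\chi_R)\le\frac{CR^{2d}}{N\chi_R}.$$

*For $\rho=1$, the right side may be replaced by $CR^d/N$.*

*(c) Suppose that $m^*(T_1,\rho_1)<M$, where $T_1\ge0$. Then $\mathbb P(|\xi\cdot x|\ge MN)\to0$, uniformly in $T\ge T_1$, $\rho\le\rho_1$ and $\xi\in\{\pm1\}^N$.*

### 4.1 Critical temperatures on pure spin lattices

We begin with the square lattice at $\rho=1$, where $T_c=2.2691\ldots$. We use the following known results.

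- Below $T_c$, $m^*=(1-\sinh^{-4}(2/T))^{1/8}$, and $m^*(T_c)=0$ [16].
- At $T_c+t$, with $0<t\le1$, the two-point function is at most $Ce^{-ct\,\mathrm{dist}(i,j)}$ [16].
- At $T_c$, the box-crossing estimates and one-arm exponent of [17] give $\chi_R\ge cR^{7/4}$ and $\theta_R\le CR^{-1/8}$.
- The infrared bound [18] gives $\mathbb E(\xi\cdot x/N)^2\le CT/N$ for the Néel and stripe patterns.

**Theorem 4.** *Consider the pure square lattice, with the ferromagnetic, Néel and stripe catalogue.*

*(i) If $\Gamma=1$, then $P_N\to0$ uniformly on $T\ge2.2675$. The predicted transition therefore stays strictly away from $T_c$, at whatever fixed probability level it is read.*

*(ii) If $\Gamma=N^a$ with $1/16<a<1/2$, then for large $N$ a predicted transition exists, and every such transition satisfies*

$$T_c<\hat T_N\le T_c+CN^{-4(1-2a)/7}\log N.$$

*In particular, taking $a$ close to $1/16$ gives an error $O(L^{-1+\eta})$ for any $\eta>0$.*

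*Proof.* (i) Here $|y|\le1$, so $\Delta(y)=o(1)$. The magnetization $m^*$ equals $1/2$ at

$$T=\frac{2}{\operatorname{arsinh}\big((256/255)^{1/4}\big)}=2.2674\ldots$$

On $[2.2675,T_c]$, Proposition 3(c) keeps $|m_1|$ below a constant smaller than $1/2$, with probability tending to one. The other $m_k$ tend to zero by the infrared bound. On $T\ge T_c$, all the $m_k$ tend to zero by Proposition 3(c). In both ranges, (4) makes every $g_l$ smaller than a negative constant, so $p_0\to1$.

(ii) Put $K_N=N/\Gamma^2$, and take $R=\lceil A_1K_N^{4/7}\rceil$. Since $a>1/16$, we have $R=o(L)$. For $T\le T_c$, monotonicity gives $\chi_R\ge cA_1^{7/4}K_N$. If $A_1$ is large, Proposition 3(b) shows that $\Gamma\sigma\ge200$ with probability tending to one. By Lemma 2, $P_N>p_*$ on all of $T\le T_c$.

At $T_c+t$, monotonicity and (1) give

$$\theta_r\le C\min(r^{-1/8},\,re^{-ctr}).$$

Apply (2) to the balls of radius $\lfloor\mathrm{dist}(o,j)/4\rfloor$ about $o$ and $j$, and sum over $j$. For small $t$ this yields

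$$\chi^{\rm per}\le C+C\sum_{r\ge1}r\,\theta_r^2\le C\big(t^{-1}\log(1/t)\big)^{7/4}.$$

Choose $t=A_2K_N^{-4/7}\log N$. Then $\chi^{\rm per}\le CA_2^{-7/4}K_N$ on all of $T\ge T_c+t$. For large $A_2$, Lemma 2 gives $P_N<p_*$ there. A crossing exists because $P_N$ is continuous in $T$. ∎

Part (i) also suggests why the unamplified method looks accurate. The exponent $1/8$ is so small that $m^*$ reaches $1/2$ less than $0.1\%$ below $T_c$.

### 4.2 Dilute spin lattices

#### 4.2.1 Arbitrary density

With vacancies, neither the critical point nor the critical exponents are available to us. The following theorem, our main result, needs neither.

**Theorem 5.** *On the honeycomb lattice or on $\mathbb Z^d$, let*

$$\Gamma=N^a,\qquad \frac{d-1}{2d-1}<a<\frac12,\qquad K_N=N^{1-2a}.$$

*There are constants $0<c_1<C_1$, depending only on the lattice and on $p_*$, with the following property. For all large $N$, and simultaneously for all $T>0$ and $0<\rho\le1$,*

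$$\chi(T,\rho)\le c_1K_N\ \Longrightarrow\ P_N(T,\rho)<p_*,$$

$$\chi(T,\rho)\ge C_1K_N\ \Longrightarrow\ P_N(T,\rho)>p_*.$$

*Proof.* The range of $a$ means that $0<1-2a<1/(2d-1)$. Hence $K_N\to\infty$ and $K_N\log K_N=o(L)$, so all balls used below fit in the torus.

Suppose that $\chi\le c_1K_N$. Proposition 3(a), with $K=c_1K_N$, gives $\chi^{\rm per}\le c_1K_N+1$. By Lemma 2, $P_N\le400c_1+o(1)$. It suffices to take $c_1=p_*/800$.

Suppose that $\chi\ge C_1K_N$. Put $K=C_1K_N-2$ and $R=\lceil AK\log K\rceil$. Since $\chi>K+1$, Proposition 3(a) forces $\chi_{2R}>K$. By Proposition 3(b), applied with radius $2R$, we have $N\sigma^2\ge cK$ except with probability

$$\frac{CR^{2d}}{NK}=O\!\left(\frac{K_N^{2d-1}(\log N)^{2d}}N\right)=o(1).$$

Outside this exceptional event, $\Gamma^2\sigma^2\ge cK/K_N\ge200^2$, provided $C_1$ is large. Lemma 2 now gives $P_N\ge1/2-o(1)>p_*$. ∎

The proof also covers couplings of the form $J_{ij}=\xi^k_i\xi^k_j$, such as the antiferromagnet, with the same network. The change of variables $x_i\mapsto\xi_i^kx_i$ preserves (9), and $m_k$ takes the role of $m_1$.

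#### 4.2.2 Low-density regime and percolation

For the percolation density of the square lattice, we can say exactly which gains below $\sqrt N$ succeed.

**Theorem 6.** *On the square lattice, assume that $\Gamma=o(\sqrt N)$. Then $\hat\rho_N\to\rho_c$ if and only if $\Gamma\to\infty$.*

*If $\Gamma$ is bounded, there is $\rho_1>\rho_c$ such that $P_N\to0$ uniformly in $T>0$ and $\rho\le\rho_1$. The network then misses the ordered phase entirely for $\rho_c<\rho\le\rho_1$.*

*Proof.* Suppose that $\Gamma\le\Gamma_0$, possibly along a subsequence. The percolation probability tends to zero as $\rho\downarrow\rho_c$ [19]. We may thus choose $\rho_1>\rho_c$ and $M$ with

$$m^*(0,\rho_1)<M<\frac1{(q+1)\Gamma_0}.$$

By Proposition 3(c) and (4), with probability tending to one every $g_l$ is at most $-1+(q+1)\Gamma_0M+o(1)$. This is bounded away from zero and negative. Hence $P_N\to0$ uniformly, and $\hat\rho_N\ge\rho_1$ for large $N$.

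Now suppose that $\Gamma\to\infty$. At a fixed $\rho<\rho_c$, Proposition 3(a) with a fixed $K$ bounds $\chi^{\rm per}$ for all large $N$. The bound holds at all temperatures and all smaller densities. Lemma 2 then gives $\liminf\hat\rho_N\ge\rho_c$.

At a fixed $\rho>\rho_c$, site percolation in the box has a cluster of at least $c(\rho)N$ sites with probability tending to one [20]. Taking $T$ sufficiently small for each $N$, the same holds for the Fortuin–Kasteleyn clusters. Then $\Gamma\sigma\to\infty$ in probability, and Lemma 2 gives $\hat\rho_N\le\rho$ for large $N$. ∎

### 4.3 Phase diagram

The phase diagram can now be read directly from the network, without fitting an assumed form of the critical line.

**Corollary 7.** *Under the assumptions of Theorem 5, the following hold.*

*(i) For every $\rho>\rho_c$, a predicted transition exists for large $N$. Every choice of it satisfies*

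$$T_c(\rho)\le\hat T_N(\rho)\longrightarrow T_c(\rho),\qquad c_1N^{1-2a}<\chi\big(\hat T_N(\rho),\rho\big)<C_1N^{1-2a}.$$

*(ii) $\hat\rho_N\to\rho_c$.*

*(iii) Suppose that at some $\rho>\rho_c$ one has $\chi=(T-T_c)^{-\gamma+o(1)}$ as $T\downarrow T_c$, with $\gamma>0$. Then*

$$\hat T_N-T_c=N^{-(1-2a)/\gamma+o(1)}.$$

*Proof.* By Theorem 5, $P_N>p_*$ on $0<T<T_c(\rho)$, where $\chi=\infty$. For each $t>0$, $\chi$ is bounded on $T\ge T_c(\rho)+t$, so $P_N<p_*$ there for large $N$. Continuity gives a crossing, and Theorem 5 bounds the susceptibility at every crossing. This proves (i).

For (ii), recall from Section 2.2 that $\chi$ is bounded in $T$ when $\rho<\rho_c$, and infinite at small $T$ when $\rho>\rho_c$. Apply Theorem 5 in each case.

In (iii), monotonicity gives $\chi(T_c)=\infty$, so $\hat T_N>T_c$. Insert the assumed power law into (i). ∎

Part (iii) gives an estimator of $\gamma$ that does not require $T_c$. Run the same network with two admissible gains $N^a<N^{a'}$. The two predicted temperatures then differ by $N^{-(1-2a')/\gamma+o(1)}$.

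## 5. Conclusions

We have described the networks of nearly minimal regularised loss on a minimalist catalogue. They place their decision boundary at a fixed, nonzero value of the order parameter, so larger lattices alone do not bring their estimates to the true transition.

Amplifying the input moves this boundary towards zero. A single network, which has seen neither a vacancy nor a finite temperature, then determines the critical line and the percolation density exactly in the large-lattice limit. On both lattices studied in [1], the gain $N^{2/5}$ works at every density.

The results have four limits.

- They concern networks trained with weight decay to nearly minimal loss. We do not analyse the five epochs of RMSProp used in [1], or the convergence of any particular optimiser.
- The critical line is defined by the divergence of the averaged susceptibility. Its equality with the onset of magnetization for $\rho<1$ is neither proved nor used here.
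- The crossing is read at a level below $1/2$, because our argument does not exclude cancellation between two dominant clusters of equal size.
- The statements are asymptotic and the constants are not optimised. We make no claim of better numerical accuracy at $L=40$, and for $\rho<1$ the error is expressed through $\chi$ rather than a known exponent.

## Appendix A. Cluster estimates

### A.1 An averaged correlation inequality

We first show that Lebowitz's inequality [21] remains valid when each correlation function is averaged separately over the disorder. The proof combines the switching lemma and the conditioning on clusters of random currents [11, 22] with Harris' inequality.

**Lemma A.** *On any finite graph, for sites $i\ne j$ and $u\ne v$,*

$$\mathbb E\Big[\epsilon_i\epsilon_j\epsilon_u\epsilon_v\big(\langle S_iS_jS_uS_v\rangle-\langle S_iS_j\rangle\langle S_uS_v\rangle\big)\Big]\le G(i,u)G(v,j)+G(i,v)G(u,j).$$

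*Proof.* Fix $\epsilon$, and give each edge $e=\{k,l\}$ the coupling $J_e=\epsilon_k\epsilon_l/T$. A current $\mathbf n$ assigns a nonnegative integer to each edge and has weight $\prod_eJ_e^{\mathbf n_e}/\mathbf n_e!$. Its sources are the sites of odd total degree. Let $Z_U$ be the total weight of sourceless currents inside a set $U$, and let $Z$ be this weight for the whole graph.

By the switching lemma, $Z^2$ times the truncated correlation is the total weight of pairs of currents with two properties. Their sources are $\{i,j\}\triangle\{u,v\}$ and $\emptyset$, and their sum does not connect $u$ to $v$.

Let $U$ be the component of $u$ in this sum. By parity, exactly one of $i,j$ lies in $U$. The case $i\in U$ contributes

$$\sum_{U\ni i,u;\ j,v\notin U}\Omega_U\,(Z_{U^c}/Z)^2\,\langle S_vS_j\rangle_{U^c}$$

to the truncated correlation. Here $\Omega_U$ is the weight of pairs inside $U$, with sources $\{i\}\triangle\{u\}$ and $\emptyset$, whose sum connects $U$.

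For each deterministic $U$, condition on $\epsilon$ in $U$. This fixes $\Omega_U$ and $Z_U$. The ratio $Z/(Z_UZ_{U^c})$ is the expectation, in the decoupled system, of the exponential of the interactions between $U$ and $U^c$. Expanding this exponential and applying Griffiths' inequalities shows that the ratio increases with every coupling. Thus $(Z_{U^c}/Z)^2$ is a decreasing function of the remaining disorder.

In contrast, $\epsilon_v\epsilon_j\langle S_vS_j\rangle_{U^c}$ is increasing. It does not depend on $\epsilon$ in $U$, and its mean is at most $G(v,j)$. By Harris' inequality, the averaged contribution is at most

$$G(v,j)\,\mathbb E\Big[\epsilon_i\epsilon_u\sum_{U\ni i,u}\Omega_U(Z_{U^c}/Z)^2\Big]=G(v,j)\,G(i,u).$$

The equality holds because the sum is the decomposition of $\langle S_iS_u\rangle$ according to the component of $u$. The case $j\in U$ gives the other term. ∎

Adding an edge $\{u,v\}$ increases $\langle S_iS_j\rangle$ by

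$$\frac{\tau\big(\langle S_iS_jS_uS_v\rangle-\langle S_iS_j\rangle\langle S_uS_v\rangle\big)}{1+\tau\langle S_uS_v\rangle},\qquad\tau=\epsilon_u\epsilon_v\tanh(1/T),$$

where the averages are taken before the addition.

Let $E$ be a set of edges whose removal separates $i$ from $j$ in $\Lambda$. Restore these edges one at a time, and apply Lemma A and monotonicity at each step. This gives an averaged form of Simon's inequality [10]:

$$G_\Lambda(i,j)\le\sum_{\{u,v\}\in E}\big[G_\Lambda(i,u)G_\Lambda(v,j)+G_\Lambda(i,v)G_\Lambda(u,j)\big].\tag{10}$$

### A.2 Proof of Proposition 3(a)

**Decay inside a ball.** Let $\Lambda=B_R$ and $r_0=\lceil4zK\rceil$. For $i\in\Lambda$ we have $\Lambda\subset B_{2R}(i)$, so $\sum_uG_\Lambda(i,u)\le K$. Hence, for some $0\le r<r_0$, the sum of $G_\Lambda(i,u)$ over sites at distance $r$ or $r+1$ from $i$ is at most $2K/r_0\le1/(2z)$.

Apply (10) to the edges between these two spheres. Whenever $\mathrm{dist}(i,j)\ge r_0$,

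$$G_\Lambda(i,j)\le\tfrac12\max_{v\in\Lambda\cap B_{r_0}(i)}G_\Lambda(v,j).$$

Iterating from $o$ and using (1), we obtain

$$\theta_R\le|B_R|\,2^{-\lfloor R/r_0\rfloor}\le R^{-3d}.\tag{11}$$

The last inequality holds when $A$, and then $K_0$, are chosen large enough.

**The mean cluster size.** Work on the torus, or on any lattice ball containing $B_R$, and let $\mathcal C$ be the cluster of $o$. Condition on $\epsilon$ and on the clusters that meet $\partial B_R$ or the exterior of $B_R$. The remaining sites carry the free measure on a subgraph of $B_R$. Therefore

$$\mathbb E\big[|\mathcal C|;\ o\not\leftrightarrow\partial B_R\big]\le\chi_R\le K.$$

If $o\leftrightarrow\partial B_R$, take an open path from $o$ to a farthest site of $\mathcal C$. Put $i_1=o$, and let $i_{l+1}$ be the site following the last visit of the path to $B_{2R}(i_l)$. Stop at the first $k$ for which the path ends in $B_{2R}(i_k)$.

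Consecutive points are at distance $2R+1$. The balls $B_R(i_l)$ are disjoint, and each centre is connected to its sphere. Also $|\mathcal C|\le C(kR)^d$. Counting the possible sequences and using (2) and (11) gives

$$\mathbb E\big[|\mathcal C|;\ o\leftrightarrow\partial B_R\big]\le\sum_{k\ge1}C(kR)^d(CR^d)^{k-1}R^{-3dk}\le1,$$

after increasing $K_0$ if necessary. Thus $\mathbb E|\mathcal C|\le K+1$, which bounds both $\chi^{\rm per}$ and $\chi$. ∎

### A.3 Proof of Proposition 3(b)

A maximal packing of the torus contains $I\ge cN/R^d$ disjoint balls of radius $2R$. Let $Y=\sum_{\mathcal C}|\mathcal C|^2$ in the free model on one such ball.

The quantity $\sum_{\mathcal C}|\mathcal C|^2$ increases when bonds are added. Hence $N^2\sigma^2$ stochastically dominates a sum of $I$ independent copies of $Y$. Since $B_R(i)\subset B_{2R}$ for $i\in B_R$, we have $\mathbb EY\ge|B_R|\chi_R$. Chebyshev's inequality gives

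$$\mathbb P(N\sigma^2<c\chi_R)\le\frac{4\,\mathbb EY^2}{I\,(\mathbb EY)^2}.$$

In general $Y\le|B_{2R}|^2$, so $\mathbb EY^2/(\mathbb EY)^2\le CR^d/\chi_R$. This proves the first bound.

For $\rho=1$, $Y$ is the conditional second moment, given the clusters, of the total spin $\Sigma$ of the ball. The inequalities of Jensen and Lebowitz [21] give

$$\mathbb EY^2\le\langle\Sigma^4\rangle\le3\langle\Sigma^2\rangle^2=3(\mathbb EY)^2,$$

which proves the second bound. ∎

### A.4 Proof of Proposition 3(c)

Fix $R$ and $M'$ with $\theta:=\theta_R(T_1,\rho_1)<M'<M$. Let $X$ be the fraction of sites $i$ connected to $\partial B_R(i)$.

For fixed $k$, only a fraction $O(1/N)$ of the $k$-tuples of sites have overlapping balls. By (2) and monotonicity, $\mathbb EX^k\le\theta^k+O(1/N)$, uniformly in $T\ge T_1$ and $\rho\le\rho_1$. Therefore

$$\mathbb P(X\ge M')\le(\theta/M')^k+O(1/N).$$

Letting $N\to\infty$ and then $k\to\infty$ shows that this probability tends to zero.

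Clusters with more than $|B_R|$ sites consist of sites counted by $X$. They contribute at most $X$ to $|\xi\cdot x|/N$. Given the clusters, the remaining contribution is centred and has variance at most $|B_R|/N$. Chebyshev's inequality completes the proof. ∎
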